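\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\efx}{\mathsf{EFX}}
\newcommand{\eftx}{\mathsf{EF2X}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\etal}{\textit{et al.}}

\title{Almost Envy-free Allocation with $(\infty,1)$-bounded Valuations:\\ Beyond $\sqrt{2}/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate $\efx$ allocations for $(\infty,1)$-bounded valuations, where a good may be relevant to any number of agents but two agents have at most one relevant good in common. For subadditive valuations of this kind, Kaviani, Seddighin, and Shahrezaei proved that a complete $(\sqrt2/2)$-$\efx$ allocation exists. This has remained the best known factor, even for additive valuations.

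We show that a complete $\alpha$-$\efx$ allocation always exists, where $\alpha\approx 0.7549$ is the real root of $\alpha^3+\alpha^2=1$. For every $\varepsilon>0$, a complete $(\alpha-\varepsilon)$-$\efx$ allocation can be found in polynomial time.

Our algorithm uses virtual values in which every bundle of two or more goods is discounted. As a result, an agent of small utility always holds a single good, and a final step can exploit this to place the remaining goods. Whether exact $\efx$ allocations exist in this setting remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic goal in fair division is to share a resource so that nobody prefers what someone else has received. With indivisible goods this goal is out of reach already for two agents and one good, and so the literature has turned to relaxations. The most prominent of them is \emph{envy-freeness up to any good}, or $\efx$ \cite{gourves,caragiannis}. It allows an agent to envy another bundle, but not a proper subset of it. More generally, an allocation is $\alpha$-$\efx$ if every agent values her bundle at least $\alpha$ times as much as any proper subset of another bundle.

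Complete $\efx$ allocations exist for two agents with monotone valuations \cite{plaut} and for three agents with additive valuations \cite{three}. They need not exist for subadditive valuations \cite{neednot}, and the additive case is open for a general number of agents. The best known factors for any number of agents are $1/2$ for subadditive valuations \cite{plaut} and $\sqrt2/2$ for additive valuations \cite{hv}.

Christodoulou \etal\ \cite{graphs} proposed to limit the overlap between the interests of the agents. In a \emph{$(p,q)$-bounded} instance, a good is relevant to at most $p$ agents, and two agents have at most $q$ relevant goods in common. They proved that $\efx$ allocations exist when $(p,q)=(2,1)$. The case $(2,\infty)$ has since been settled for additive valuations \cite{multigraphs}. Less is known in the other direction, $(\infty,1)$, where the goods form a hypergraph of girth at least $3$ on the agents. Kaviani, Seddighin, and Shahrezaei \cite{tale} showed that such instances admit a complete $(\sqrt2/2)$-$\efx$ allocation when the valuations are subadditive. Kakatelis \etal\ \cite{almost} later obtained the same factor with a simpler, pseudo-polynomial algorithm. Exact $\efx$ is known when the girth is at least $4$ \cite{girth}.

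In this paper, we improve the factor for this class, with no further assumption.

\begin{quote}
Every instance with $(\infty,1)$-bounded subadditive valuations admits a complete $\alpha$-$\efx$ allocation, where $\alpha=0.754877\ldots$ is the real root of $\alpha^3+\alpha^2=1$.
\end{quote}

Our algorithm starts from the virtual values of \cite{tale}, which in turn build on the ranks of Farhadi \etal\ \cite{farhadi}. We modify these values so that an agent of small utility never holds more than one good, and we design a new final step around this property. Section \ref{sec:overview} explains the ideas.

\section{Basic Concepts}\label{sec:basic}

An instance consists of a set $N$ of $n$ agents, a set $M$ of $m$ goods, and a valuation $v_i:2^M\to\mathbb R^{\ge0}$ for every agent $i$. All valuations in our results are monotone, satisfy $v_i(\emptyset)=0$, and are \emph{subadditive}: $v_i(S\cup T)\le v_i(S)+v_i(T)$. We write $v_i(g)$ for $v_i(\{g\})$.

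A good $g$ is \emph{relevant} to agent $i$ if $v_i(g)>0$. For a set $S$ of goods, $S[i]$ is the set of goods in $S$ that are relevant to $i$, and $S[i,j]=S[i]\cap S[j]$. Monotonicity and subadditivity give $v_i(S)=v_i(S[i])$.

\begin{definition}
The valuations are \emph{$(\infty,1)$-bounded} if $|M[i,j]|\le1$ for all distinct agents $i$ and $j$.
\end{definition}

We use this condition in two ways. If $S\subseteq M[j]$ and $i\ne j$, then at most one good of $S$ is relevant to $i$. If, in addition, $i$ and $j$ have a common relevant good outside $S$, then no good of $S$ is relevant to $i$.

\textbf{An allocation} is a partition $X=\langle X_0,X_1,\ldots,X_n\rangle$ of $M$, where $X_i$ is the bundle of agent $i$ and $X_0$ is the \emph{pool} of unallocated goods. It is \emph{complete} if $X_0=\emptyset$. The \emph{utility} of agent $i$ is $v_i(X_i)$. We call $X$ \emph{oriented} if $\emptyset\ne X_i\subseteq M[i]$ for every agent $i$. An agent $j$ is \emph{single} if $|X_j|=1$, and then $g_j$ denotes her good. She is \emph{multiple} if $|X_j|\ge2$.

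Let $\beta\ge1$. Agent $i$ \emph{$\beta$-envies} a set $S$ if $v_i(S)>\beta v_i(X_i)$. A bundle is \emph{safe} if no agent $\beta$-envies a proper subset of it, and $X$ is \emph{$(1/\beta)$-$\efx$} if the bundles of all agents are safe. This is the strong version of the notion, in which the removed good may be irrelevant to the envious agent.

\paragraph{Hot and Cold Goods.}
A good is \emph{hot} in $X$ if some agent $\beta$-envies it, and \emph{cold} otherwise. An agent is hot if she holds a hot good. Cold goods stay cold as long as no utility decreases. Also, if all utilities are at least $c$, then a good that every agent values at most $\beta c$ is cold.

\begin{observation}\label{obs:safe}
The bundle of an agent $j$ is safe in each of the following cases:
\begin{enumerate}[label=(\alph*),nosep]
\item it has at most one good;
\item it consists of two cold goods;
\item it consists of cold goods that are relevant to $j$;
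\item no agent $\beta$-envies it.
\end{enumerate}
\end{observation}

In case (c), every other agent values at most one good of the bundle, and that good is cold. The other cases are immediate. We refer to these as bundles of \emph{type} (a), (b), (c), and (d).

\paragraph{Parameters.}
Let $\rho=1/\alpha=1.324717\ldots$ be the real root of $\rho^3=\rho+1$. For the rest of the paper, we fix $\beta\in[\rho,\sqrt2]$ and set $\lambda=1+1/\beta$. Then
\begin{equation}\label{eq:beta}
1+\beta\le\beta^3
\qquad\text{and}\qquad
\beta<\lambda\le\beta^2 .
\end{equation}
The existence result uses $\beta=\rho$, for which $\lambda=\beta^2$. The polynomial-time result uses a slightly larger $\beta$.

\subsection{The Framework of the Algorithm}

A \emph{basic feasible allocation} gives one good to each agent and maximizes the product of the utilities. The algorithm starts from such an allocation, applies one update rule as long as possible (Section \ref{sec:update}), and then performs a final step (Sections \ref{sec:tools} and \ref{sec:final}). The next lemma lets us assume that the initial product is positive, so that the initial allocation is oriented.

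\begin{lemma}\label{lem:dummy}
It suffices to find complete $(1/\beta)$-$\efx$ allocations for instances in which the agents can be given distinct relevant goods.
\end{lemma}
\begin{proof}
Choose $\delta>0$ such that $\beta\delta$ is smaller than every positive number of the form $v_i(T)-\beta v_i(S)$. For each agent $i$, add a new good $d_i$ that adds $\delta$ to her value of any set and is irrelevant to the others. The new valuations are subadditive and $(\infty,1)$-bounded. Take a complete $(1/\beta)$-$\efx$ allocation of the new instance and delete the new goods. In the resulting allocation $X$, we have $v_i(T)\le\beta v_i(X_i)+\beta\delta$ for every proper subset $T$ of a bundle. By the choice of $\delta$, this implies $v_i(T)\le\beta v_i(X_i)$.
\end{proof}

\section{Results Overview}\label{sec:overview}

Our main result is the following. Table \ref{tab:results} compares it with earlier guarantees.

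\begin{theorem}\label{thm:main}
Let $\alpha\approx0.7549$ be the real root of $\alpha^3+\alpha^2=1$. Every instance with $(\infty,1)$-bounded subadditive valuations admits a complete $\alpha$-$\efx$ allocation. Moreover, if the values are integers at most $V$ and are accessed by value queries, then for every $\varepsilon>0$ a complete $(\alpha-\varepsilon)$-$\efx$ allocation can be computed in time polynomial in $n$, $m$, $\log V$, and $1/\varepsilon$.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
& Additive & Subadditive\\ \hline
Unrestricted & $\sqrt2/2$ \cite{hv} & $1/2$ \cite{plaut}\\ \hline
$(\infty,1)$-bounded, earlier work & \multicolumn{2}{c|}{$\sqrt2/2\approx0.7071$ \cite{tale,almost}}\\ \hline
$(\infty,1)$-bounded, this paper & \multicolumn{2}{c|}{$\alpha\approx0.7549$ (Theorem \ref{thm:main})}\\ \hline
Girth at least $4$ & \multicolumn{2}{c|}{$1$ \cite{girth}}\\ \hline
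\end{tabular}
\caption{Approximation factors for complete $\efx$ allocations with any number of agents.}
\label{tab:results}
\end{table}

To see where $\sqrt2/2$ comes from, scale each valuation so that the virtual value of its agent is $1$. The algorithm of \cite{tale} reaches an allocation in which every agent values the pool at most $1$. It gives what is left of the pool to an agent whose bundle is also worth at most $1$ to everyone, so the new bundle is worth at most $2$. Agents who are not hot protect themselves by taking their relevant goods from the pool first. A hot agent cannot do so, but her utility exceeds $\beta$, and hence she does not $\beta$-envy a set of value $\beta^2$. This works exactly when $\beta^2\ge2$.

For smaller $\beta$, the difficulty lies with the hot agents who are envied by \emph{low} agents, that is, by agents of utility less than $\beta$. We compute the virtual values after dividing the value of every bundle of two or more goods by $\lambda$. This has a price, since the pool may now be worth up to $\beta^2$. In return, every multiple agent has utility at least $\lambda$, so \emph{every low agent holds a single cold good}.

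This property is useful in two ways. First, a low agent can accept any one cold good, because a pair of cold goods is safe. So if an agent of moderate utility is content with the pool, we can give her the pool, shift the goods along an envy path, and hand the one good that is released to a low agent (Lemma \ref{lem:trade}). Second, a low agent can hold, at no loss, any bundle that contains her good. If no agent of moderate utility is content with the pool, we use this to build a chain of minimal envied sets, which either exhausts the pool or closes into a cycle that reduces the number of low agents (Lemma \ref{lem:chain}). Low agents who themselves $\beta$-envy the pool need separate treatment, which relies on the de Bruijn--Erd\H{o}s theorem (Lemma \ref{lem:many}).

The natural goal in this setting is exact $\efx$, and we do not reach it. We also have no example showing that $\alpha$ is optimal. The constant comes from the inequality $1+\beta\le\beta^3$. In Lemma \ref{lem:chain}, it ensures that an agent who $\beta$-envies a low agent's good together with a set of value $1$ has utility less than $\beta^2$, so that only low agents $\beta$-envy her. Whether complete $\efx$ allocations exist for $(\infty,1)$-bounded valuations is open even in the additive case.

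\section{Further Related Work}\label{sec:related}

\paragraph{Approximate $\efx$.}
For additive valuations, the factor $0.618$ \cite{birds,farhadi} was recently raised to $\sqrt2/2$ by Prakash HV \cite{hv}. Amanatidis, Filos-Ratsikas, and Sgouritsa \cite{frontier} obtained $2/3$ in several special cases. Their algorithm already compares single goods and larger bundles by different rules. A penalized Nash welfare has also been used to obtain guarantees for $\mathsf{EF}k\mathsf{X}$ together with $\mathsf{EF1}$ under additive valuations \cite{penalized}.

\paragraph{Relaxing $\efx$.}
The notion $\eftx$ \cite{ef2x} removes two goods instead of one. Complete $\eftx$ allocations exist for $(\infty,1)$-bounded monotone valuations \cite{tale} and can be found in polynomial time \cite{almost}. Another relaxation leaves some goods unallocated \cite{charity,tale}. All allocations that we output are complete.

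\paragraph{Origins of the techniques.}
The rescaling of a maximum-product matching is due to \cite{farhadi}. Our update rule is a discounted form of the rankpath rule of \cite{tale}. Letting unenvied agents take their relevant goods and giving the rest to a source, as in Lemma \ref{lem:park}, is standard in this setting \cite{graphs,tale,girth}. Minimal envied subsets, and cycles of exchanges built from them, go back to Chaudhury \etal\ \cite{charity}.

\section{Discounted Virtual Values}\label{sec:update}

For an oriented allocation $X$, let $b_j=v_j(X_j)$ if $j$ is single, and $b_j=v_j(X_j)/\lambda$ if $j$ is multiple.

\begin{definition}\label{def:support}
A vector $\omega$ of positive numbers \emph{supports} an oriented allocation $X$ if:
\begin{enumerate}[label=(\roman*),nosep]
\item $v_i(g)\le\omega_i$ for every agent $i$ and every good $g$ that is in the pool or is held by a multiple agent;
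\item $\omega_j\le b_j$ for every agent $j$;
\item $v_i(g_j)/\omega_i\le v_j(g_j)/\omega_j$ for every agent $i$ and every single agent $j$.
\end{enumerate}
\end{definition}

Draw an arc $i\to j$ whenever $i\neq j$, agent $j$ is single, and $g_j$ is relevant to $i$. Give it the weight $w(i,j)=v_i(g_j)/v_j(g_j)$. Condition (iii) then says that $\omega_j\le\omega_i/w(i,j)$ on every arc. The weight $w(\Pi)$ of a path or cycle $\Pi$ is the product of the weights of its arcs.

\begin{definition}
The \emph{discounted virtual value} of agent $j$ is
\[
\vv_j(X)=\min_{\Pi}\ \frac{b_{i_0}}{w(\Pi)},
\]
where $\Pi=(i_0\to\cdots\to i_k=j)$ ranges over the simple paths ending at $j$, including the one with $k=0$. A path that attains the minimum is a \emph{rankpath} of $j$.
\end{definition}

To \emph{shift} along a path $i_0\to\cdots\to i_k$ means to give $g_{i_t}$ to $i_{t-1}$ for $1\le t\le k$. This releases the bundle of $i_0$ and leaves $i_k$ without a bundle.

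\begin{lemma}\label{lem:virtual}
Suppose that $\omega$ supports $X$. Then $\vv(X)\ge\omega$, and $\vv(X)$ supports $X$. Furthermore, for the vector $\vv(X)$, condition (ii) is an equality at the first agent of every rankpath, and condition (iii) is an equality on each of its arcs.
\end{lemma}
\begin{proof}
Multiplying (iii) around a cycle shows that every cycle has weight at most $1$. The minimum in the definition of $\vv_j(X)$ is therefore also a minimum over walks, so $\vv(X)$ satisfies (ii) and (iii). Multiplying (ii) and (iii) for $\omega$ along a path gives $\omega_j\le\vv_j(X)$, and hence $\vv(X)$ satisfies (i). Finally, for a rankpath $\Pi$ from $i_0$ to $j$,
\[
\vv_j(X)\le\frac{\vv_{i_0}(X)}{w(\Pi)}\le\frac{b_{i_0}}{w(\Pi)}=\vv_j(X),
\]
so all the inequalities used here are equalities.
\end{proof}

\begin{lemma}\label{lem:start}
A basic feasible allocation $X$ is supported by $\vv(X)$.
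\end{lemma}
\begin{proof}
Rotating the goods along a cycle multiplies the product of the utilities by the weight of the cycle. So every cycle has weight at most $1$, and (ii) and (iii) follow as above. Let $g\in X_0$. Shifting along a rankpath of $j$ and giving $g$ to $j$ multiplies the product by $v_j(g)/\vv_j(X)$. Hence $v_j(g)\le\vv_j(X)$, which is (i).
\end{proof}

\subsection{The Update Rule}

The rule is applicable if $v_a(X_0)>\beta^2\,\vv_a(X)$ for some agent $a$. We shift along a rankpath $i_0\to\cdots\to i_k=a$, give $X_0[a]$ to $a$, and then return the old bundle of $i_0$ to the pool.

\begin{lemma}\label{lem:update}
Let $X$ be supported by $\vv(X)$, and let $X'$ be the result of the update rule. Then $X'$ is oriented and supported by $\vv(X')$. Furthermore, $\vv(X')\ge\vv(X)$ and $\vv_a(X')>(\beta^2/\lambda)\,\vv_a(X)$.
\end{lemma}
\begin{proof}
Clearly $X'$ is oriented. We check that $\omega=\vv(X)$ supports it.

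Every good in $X_0$ is worth at most $\omega_a$ to $a$, so $a$ receives at least two goods. These goods satisfy (i), and $v_a(X'_a)/\lambda>\omega_a$. If $i_0$ was multiple, the goods that she returns satisfy (i) already. If she was single, then $v_{i_0}(g_{i_0})=\omega_{i_0}$ by Lemma \ref{lem:virtual}, and (iii) shows that $g_{i_0}$ satisfies (i). Finally, Lemma \ref{lem:virtual} gives
\[
v_{i_{t-1}}(g_{i_t})/\omega_{i_{t-1}}=v_{i_t}(g_{i_t})/\omega_{i_t}\qquad(1\le t\le k),
\]
so (ii) and (iii) pass from the old holder of each shifted good to the new one.

By Lemma \ref{lem:virtual}, $\vv(X')$ supports $X'$ and $\vv(X')\ge\omega$. No arc enters a multiple agent, and so $\vv_a(X')=v_a(X_0)/\lambda>(\beta^2/\lambda)\,\omega_a$.
\end{proof}

Since $\lambda\le\beta^2$, each update increases the potential $\phi(X)=\prod_i\vv_i(X)$. No allocation repeats, so the updates end. At that point we divide each valuation $v_i$ by $\vv_i(X)$, which does not affect $\beta$-envy, and obtain the following.

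\begin{corollary}\label{cor:normal}
After rescaling the valuations, there is an oriented allocation $X$, with pool $U$ and utilities $u_i$, such that:
\begin{enumerate}[label=(P\arabic*),ref=P\arabic*,nosep]
\item\label{P1} every good that is in $U$ or is held by a multiple agent is worth at most $1$ to every agent;
\item\label{P2} if $j$ is single, then $u_j\ge1$ and $v_i(g_j)\le u_j$ for every agent $i$;
\item\label{P3} if $j$ is multiple, then $u_j\ge\lambda$;
\item\label{P4} $v_i(U)\le\beta^2$ for every agent $i$;
\item\label{P5} some agent is multiple or has utility $1$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first three properties restate Definition \ref{def:support}. The fourth says that the rule is not applicable. For the last, take the first agent of any rankpath.
\end{proof}

\section{Four Ways to Complete an Allocation}\label{sec:tools}

From now on, the valuations are rescaled, and $X$, $U$, and $u_i$ are as in Corollary \ref{cor:normal}. To \emph{complete} means to construct a complete $(1/\beta)$-$\efx$ allocation; goods may change hands in the process.

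\begin{definition}
In a given allocation, an agent is \emph{low} if her utility is less than $\beta$. She is \emph{eligible} if she is low, or if she is hot and her utility is less than $1+\beta$.
\end{definition}

We will use three consequences of Corollary \ref{cor:normal} without further comment. A low agent of $X$ is single, and her good is worth less than $\beta$ to everyone. A hot agent $j$ of $X$ is single, and $u_j>\beta u_i$ for every agent $i$ who $\beta$-envies $g_j$. An agent whose utility is at least $\beta$ does not $\beta$-envy any subset of $U$.

\subsection{Giving the Pool to an Agent Who Is Not Hot}

\begin{lemma}\label{lem:park}
Let $Y$ be an oriented allocation in which all goods in the pool and in the bundles of multiple agents are cold. Let $t$ be an agent who is not hot. If no hot agent $\beta$-envies $Y_t\cup Y_0$, then we can complete.
\end{lemma}
\begin{proof}
In turn, each agent other than $t$ who is not hot takes all the remaining pool goods that are relevant to her. Agent $t$ adds the rest to her bundle. The hot agents have bundles of type (a), and the agents who took a turn have bundles of type (c). An agent who took a turn values at most one good in the new bundle of $t$, and this good is cold. The hot agents do not $\beta$-envy that bundle by assumption. So it has type (d).
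\end{proof}

\subsection{Trading the Pool for a Single Good}

Let $a$ be eligible in $X$. Start at $a$ and, as long as the current agent is hot, move to an agent who $\beta$-envies her good. Utilities decrease by a factor of more than $\beta$ in each move, so we stop at an agent $q$ who is not hot. This gives a path $q=i_0\to\cdots\to i_k=a$, and we call $q$ a \emph{source} of $a$.

If $a$ is low, then $q=a$. Otherwise $k\ge1$ and $u_q<(1+\beta)/\beta=\lambda$. In both cases $q$ is single. If $k\ge2$, then $u_q<(1+\beta)/\beta^2\le\beta$. If $k=1$, then $g_a$ is relevant to both $q$ and $a$. Hence
\begin{equation}\label{eq:source}
\text{$q$ is low, or $g_q$ is irrelevant to $a$.}
\end{equation}

\begin{lemma}\label{lem:trade}
Let $a$ be eligible in $X$, with source $q$. Let $D\subseteq U$, and let $T$ be a set of $|D|+1$ low agents with $q\notin T$. Let $P$ consist of the goods in $U\setminus D$ that are relevant to $a$ or are irrelevant to all low agents outside $T\cup\{q\}$. If $v_a(U\setminus D)\ge1$ and no agent in $T$ $\beta$-envies $P$, then we can complete.
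\end{lemma}
\begin{proof}
Shift along the path from $q$ to $a$, and give $P$ to $a$. Give each good of $U\setminus(D\cup P)$ to a low agent outside $T\cup\{q\}$ to whom it is relevant. Give one good of $D\cup\{g_q\}$ to each agent in $T$. The only agent on the path who can be low is $q$, so these instructions are consistent, and all goods are allocated.

Agent $a$ has utility $v_a(U\setminus D)\ge1$, and no other agent is worse off. Thus the goods of $U$, of the multiple agents of $X$, and of the low agents of $X$ are all cold. The good $g_q$ was cold in $X$, and it remains cold by \eqref{eq:source}. So the bundles of $T$ have type (b), and all bundles outside $T\cup\{a\}$ have type (a) or (c).

It remains to show that no agent $i\ne a$ $\beta$-envies $P$. If $i$ was not low, or if $i=q$, then her utility is now at least $\beta$. If $i\in T$, the claim holds by assumption. Otherwise, every good of $P$ that is relevant to $i$ is also relevant to $a$. There is at most one such good, and it is cold.
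\end{proof}

\subsection{Raising All Low Agents but One}

\begin{lemma}\label{lem:raise}
Let $a$ and $b$ be distinct low agents of $X$ such that $g_b$ is irrelevant to $a$, and such that one of them has the smallest utility in $X$. Suppose there are disjoint sets $Z_j\subseteq U[j]$, one for each low agent $j\ne b$, with $v_j(Z_j)>\beta u_j$. Then we can complete.
\end{lemma}
\begin{proof}
Let $\pi=\min_i u_i\ge1$, so that $u_a+u_b\le\beta+\pi$. Each low agent $j\notin\{a,b\}$ adds $Z_j$ to her bundle. Of the remaining pool, $b$ adds the goods that are relevant to her and not to $a$. Agent $a$ releases $g_a$ and takes all the rest, which includes $Z_a$. Call this allocation $Y$. Only $g_a$ is unallocated, and it is cold.

No agent is worse off in $Y$, and every agent other than $b$ has utility at least $\beta$. Agent $b$ values at most one good of $Y_a$. Hence $Y_a$ has type (d), and the other bundles have type (a) or (c). Note also that no good in $Y_b$ is relevant to $a$. In the rest of the proof, ``hot'' refers to $Y$.

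If some agent outside $\{a,b\}$ holds a single cold good, we give her $g_a$ and obtain a bundle of type (b). If $g_a$ is relevant to an agent other than $a$ who is not hot, we give it to her and obtain a bundle of type (c). Assume that neither applies. Then each agent $i\ne b$ was low in $X$, or was multiple in $X$, or is single and hot. In the first and last cases her utility in $Y$ exceeds $\beta\pi$, and in the second it is at least $\lambda$. Thus
\begin{equation}\label{eq:raised}
v_i(Y_i)\ge\min\{\beta\pi,\lambda\}\qquad\text{for all } i\ne b.
\end{equation}

We give $g_a$ to $b$ and show that no agent $c\neq b$ $\beta$-envies $B=Y_b\cup\{g_a\}$. If $c=a$, or if $g_a$ is irrelevant to $c$, then $c$ values at most one good of $B$, and that good is cold. Otherwise $c$ is hot, and she still holds her good $g_c$ from $X$. Let $i$ be an agent who $\beta$-envies it.

If $i=b$, then $g_c$ is relevant to both $b$ and $c$, so $g_a$ is the only good of $B$ that $c$ values. If $i\ne b$, then \eqref{P2}, \eqref{eq:raised}, and \eqref{eq:beta} give
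\[
\beta u_c>\beta^2\min\{\beta\pi,\lambda\}\ge\min\{(\beta+1)\pi,\ \beta^2+\beta\}\ge\beta+\pi\ge u_a+u_b\ge v_c(B).
\]
For the last inequality, $c$ values $g_a$ at most $u_a$, and she values at most one good of $Y_b$, which is worth at most $u_b$ to her. So $B$ has type (d).
\end{proof}

\subsection{Pools of Small Value}

The last construction is inductive, so we state it for a larger family of allocations.

\begin{lemma}\label{lem:chain}
Let $Y$ be an oriented allocation with pool $L$ and utilities $y_i\ge1$. Suppose that:
\begin{enumerate}[label=(C\arabic*),ref=C\arabic*,nosep]
\item\label{C1} every good in $L$ is worth at most $1$ to everyone, every good of a multiple agent is worth at most $\beta$ to everyone, and no multiple agent is low;
\item\label{C2} for every single agent $j$, either $v_i(g_j)\le y_j$ for all $i$, or $y_j\ge\beta$ and $v_i(g_j)\le\beta^2$ for all $i$;
\item\label{C3} $v_i(L)\le\min\{\beta^2,\beta y_i\}$ for every agent $i$;
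\item\label{C4} $v_i(L)\le1$ for every eligible agent $i$;
\item\label{C5} some agent is low or multiple.
\end{enumerate}
Then we can complete.
\end{lemma}
\begin{proof}
By \eqref{C1} and \eqref{C2}, hot agents and low agents are single, and the good of a low agent is worth less than $\beta$ to everyone. We use induction on the number of low agents.

Suppose that there is no low agent, and let $t$ be multiple. A hot agent $c$ holds a good that someone values at more than $\beta^2$, so $y_c>\beta^2$ by \eqref{C2}. She values $Y_t\cup L$ at most $\beta+v_c(L)$. If $y_c\ge1+\beta$, this is at most $\beta+\beta^2\le\beta y_c$. Otherwise $c$ is eligible, and it is at most $\beta+1\le\beta^3<\beta y_c$. Hence Lemma \ref{lem:park} applies.

Now suppose that there is a low agent. Call an agent a \emph{candidate} if she is low or hot. For a low agent $c$, let $e(c)=c$. For a hot agent $c$, fix an agent $e(c)$ who $\beta$-envies $g_c$. We claim that
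\begin{equation}\label{eq:closed}
\begin{gathered}
\text{if $p$ is low and a candidate $c$ $\beta$-envies a subset of $\{g_p\}\cup L$,}\\
\text{then $e(c)$ is low and $v_i(g_c)\le\beta^2$ for all $i$.}
\end{gathered}
\end{equation}
Indeed, \eqref{C3} gives $\beta y_c<\beta+\beta^2$, so $c$ is eligible. Then \eqref{C4} gives $\beta y_c<\beta+1\le\beta^3$, so $y_c<\beta^2$. By \eqref{C2}, everyone values $g_c$ at most $\beta^2$. Only a low agent can $\beta$-envy such a good, which proves the claim.

We now build a chain of low agents. Let $p_1$ be any low agent, and let $L_1=L$. Suppose that distinct low agents $p_1,\ldots,p_k$ and a set $L_k\subseteq L$ have been chosen. If no candidate $\beta$-envies $\{g_{p_k}\}\cup L_k$, we stop. Otherwise, let $c_k$ be a candidate who does, and let $W_k$ be an inclusion-minimal subset of $\{g_{p_k}\}\cup L_k$ that $c_k$ $\beta$-envies. By minimality, $W_k\subseteq M[c_k]$. By \eqref{C3}, $g_{p_k}\in W_k$. Since $g_{p_k}$ is cold, $|W_k|\ge2$. Set
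\[
L_{k+1}=L_k\setminus W_k,\qquad p_{k+1}=e(c_k).
\]
By \eqref{eq:closed}, $p_{k+1}$ is low. We also stop if she already occurs in the chain. Note that the sets $W_i$ are disjoint.

\smallskip
\textbf{Case 1 (no candidate $\beta$-envies $\{g_{p_k}\}\cup L_k$):} For $i<k$, give $W_i$ to $p_i$. In turn, each agent who is not a candidate takes the remaining goods of $L_k$ that are relevant to her. Agent $p_k$ adds the rest to her bundle. All goods are allocated, and no agent is worse off.

For $i<k$, agent $c_i$ does not $\beta$-envy a proper subset of $W_i$. Every other agent values at most one good of $W_i$, and that good is cold. So $W_i$ is safe. No candidate $\beta$-envies the bundle of $p_k$, and the other agents value no good in it except possibly the cold good $g_{p_k}$. All other bundles have type (a) or (c), so we have completed.

\smallskip
\textbf{Case 2 ($p_{k+1}=p_h$ for some $h\le k$):} The agents $e(c_h),\ldots,e(c_k)$ are $p_{h+1},\ldots,p_k,p_h$. They are distinct, and hence so are $c_h,\ldots,c_k$. For $h\le i\le k$, give $W_i$ to $c_i$ in place of her good, and if $c_i$ is hot, give $g_{c_i}$ to $e(c_i)$ in place of hers. Each of $p_h,\ldots,p_k$ receives exactly one new bundle, and her old good lies in one of $W_h,\ldots,W_k$. The other bundles do not change.

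The result is an oriented allocation whose pool is contained in $L$. Every agent whose bundle changed has multiplied her utility by more than $\beta$, so there are fewer low agents. The agents $c_h,\ldots,c_k$ are now multiple, with goods worth at most $\beta$ to everyone. Thus \eqref{C1}, \eqref{C3}, and \eqref{C5} hold. By \eqref{eq:closed}, an agent who received a new single good satisfies the second alternative in \eqref{C2}. Finally, an agent who is now eligible either kept her bundle, and so was eligible before, or received a new single good, and so was low before. Hence \eqref{C4} holds as well, and we can complete by induction.
\end{proof}

\section{Final Step}\label{sec:final}

Let $Q$ be the set of low agents of $X$. We show that we can complete, distinguishing three cases by the size of $Q$. An agent of $Q$ is \emph{demanding} if she $\beta$-envies $U$.

\subsection{No Low Agent}

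\begin{lemma}\label{lem:none}
If $Q=\emptyset$, then we can complete.
\end{lemma}
\begin{proof}
By \eqref{P5}, there is a multiple agent $t$. Every other agent values $X_t$ at most $1$. If no hot agent $\beta$-envies $X_t\cup U$, we apply Lemma \ref{lem:park}. Otherwise, let $a$ be a hot agent who does, and let $q$ be an agent who $\beta$-envies $g_a$. Then
\[
\beta^2u_q<\beta u_a<1+v_a(U)\le1+\beta^2 .
\]
So $u_q<\lambda$, and $q$ is single. Also, $u_q\ge\beta$ and \eqref{eq:beta} give
\begin{equation}\label{eq:uq}
1+u_q\le\beta^2u_q,
\end{equation}
and therefore $v_a(U)>u_q$.

Give $U$ to $a$ and $g_a$ to $q$, and call this allocation $Y$. All utilities in $Y$ are at least $\beta$. Hence $Y_a$ has type (d), and every good worth at most $\lambda\le\beta^2$ to everyone is cold. This includes $g_q$, the only unallocated good. It is irrelevant to $a$, because $g_a$ is relevant to both $a$ and $q$.

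If an agent outside $\{a,q\}$ has utility less than $\lambda$, then she holds a single cold good, and we give her $g_q$. If $g_q$ is relevant to an agent who is not hot in $Y$, we give it to her. The new bundle has type (b) or (c), respectively.

If neither applies, then all utilities in $Y$ are at least $u_q$, and we give $g_q$ to $t$. An agent $c\ne t$ to whom $g_q$ is irrelevant values the new bundle at most $1$. Every other agent $c$ is hot in $Y$, and her utility exceeds $\beta u_q$: for $c=q$ this holds by the choice of $q$, and for $c\ne q$ it follows from \eqref{P2}. She values the new bundle at most $1+u_q$, so by \eqref{eq:uq} she does not $\beta$-envy it.
\end{proof}

\subsection{One Low Agent}

\begin{lemma}\label{lem:one}
If $Q=\{p\}$, then we can complete.
\end{lemma}
\begin{proof}
If no hot agent $\beta$-envies $\{g_p\}\cup U$, we apply Lemma \ref{lem:park}. Otherwise, let $a$ be a hot agent who does, and let $q$ be an agent who $\beta$-envies $g_a$. Since $a$ does not $\beta$-envy $U$, the good $g_p$ is relevant to her. So $g_a$ is irrelevant to $p$, which implies $q\ne p$ and $u_q\ge\beta$. Moreover,
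\begin{equation}\label{eq:one}
\beta^2u_q<\beta u_a<u_p+v_a(U)<\beta+\beta^2 .
\end{equation}
Thus $a$ is eligible and $u_q<\lambda\le\beta^2$. In particular, $q$ is single.

\smallskip
\textbf{Case 1 ($p$ is demanding):} Give $U$ to $p$ in place of $g_p$, and add $g_p$ to the bundle of $q$. All utilities are now at least $\beta$. So $U$ has type (d), the bundle $\{g_p,g_q\}$ has type (b), and the others have type (a) or (c).

\smallskip
\textbf{Case 2 ($p$ is not demanding and $q$ is not hot):} Then $q$ is a source of $a$, and \eqref{eq:one} gives $v_a(U)>\beta^3-\beta\ge1$. We apply Lemma \ref{lem:trade} with $D=\emptyset$ and $T=\{p\}$.

\smallskip
\textbf{Case 3 ($q$ is hot):} Since $u_q<\beta^2$, only a low agent can $\beta$-envy $g_q$. Hence $p$ does, and $u_q>\beta u_p$. Now \eqref{eq:one} gives $v_a(U)>(\beta^3-1)u_p\ge\beta$. Give $U$ to $a$, $g_a$ to $q$, and $\{g_p,g_q\}$ to $p$. Again all utilities are at least $\beta$, and all bundles are safe as in Case 1.
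\end{proof}

\subsection{At Least Two Low Agents}

Here we use Hall's theorem and the theorem of de Bruijn and Erd\H{o}s \cite{dbe}. The latter states that if a family of proper subsets of a $k$-element set, $k\ge2$, has members of size at least two and contains every pair of elements in exactly one member, then it has at least $k$ members.

\begin{lemma}\label{lem:many}
If $|Q|\ge2$, then we can complete.
\end{lemma}
\begin{proof}
Suppose first that no low agent is demanding. If some eligible agent $a$ has $v_a(U)\ge1$, we apply Lemma \ref{lem:trade} with $D=\emptyset$, taking for $T$ one low agent other than the source of $a$. If there is no such agent, then $X$ satisfies the conditions of Lemma \ref{lem:chain}.

Now suppose that some low agent is demanding. Call a good of $U$ \emph{shared} if it is relevant to at least two low agents. For $j\in Q$, let $O_j$ be the set of goods in $U[j]$ that are not shared.

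Suppose that there are a demanding agent $a$ and a low agent $j\ne a$ who does not $\beta$-envy $O_j\cup U[a,j]$. Then Lemma \ref{lem:trade} applies with $q=a$, $D=\emptyset$, and $T=\{j\}$, since in this case $P[j]=O_j\cup U[a,j]$. If there is no such pair, then all low agents are demanding, and consequently
\begin{equation}\label{eq:pairs}
v_j\bigl(O_j\cup U[i,j]\bigr)>\beta u_j\qquad\text{for all distinct } i,j\in Q.
\end{equation}
Call $j\in Q$ \emph{needy} if $v_j(O_j)\le\beta u_j$. By \eqref{eq:pairs}, a needy agent $j$ has a shared good in common with each other low agent, and she $\beta$-envies $O_j\cup\{z\}$ for every shared good $z$ that is relevant to her.

\smallskip
\textbf{Case 1 (the needy agents $j$ can be given distinct shared goods $z_j\in U[j]$):} Let $Z_j=O_j\cup\{z_j\}$ if $j$ is needy, and let $Z_j=O_j$ for the other low agents. These sets are disjoint, and each low agent $\beta$-envies her set. Take two low agents, one of whom has the smallest utility. They have at most one relevant good in common, so we can name them $a$ and $b$ in such a way that $g_b$ is irrelevant to $a$. Lemma \ref{lem:raise} applies.

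\smallskip
\textbf{Case 2 (there is no such assignment):} By Hall's theorem, there is a set $H$ of needy agents such that fewer than $|H|$ shared goods are relevant to agents of $H$. Each needy agent has a relevant shared good, so $|H|\ge2$. Every two agents of $H$ have exactly one shared good in common. By the de Bruijn--Erd\H{o}s theorem, some good $z\in U$ must therefore be relevant to all of $H$.

In fact, $z$ is relevant to all of $Q$. Otherwise, take a low agent to whom $z$ is irrelevant. She has a shared good in common with each member of $H$. These goods are distinct, because two members of $H$ have only $z$ in common. This contradicts the choice of $H$. It follows that $z$ is the only shared good, and that $O_j=U[j]\setminus\{z\}$ for every $j\in Q$.

If some low agent $a$ is not needy, then $v_a(U\setminus\{z\})>1$. We apply Lemma \ref{lem:trade} with $q=a$ and $D=\{z\}$, taking two agents of $H$ for $T$. So assume that all low agents are needy. Then no agent $\beta$-envies $U\setminus\{z\}$, and three possibilities remain.
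\begin{itemize}
\item $Q=\{a,b\}$. Since $z$ is relevant to both agents, $g_b$ is irrelevant to $a$. Lemma \ref{lem:raise} applies with $Z_a=U[a]$.
\item $|Q|\ge3$, and some eligible agent $a$ has $v_a(U\setminus\{z\})\ge1$. We apply Lemma \ref{lem:trade} with $D=\{z\}$, taking for $T$ two low agents other than the source of $a$.
\item $|Q|\ge3$, and every eligible agent values $U\setminus\{z\}$ at less than $1$. Let one low agent $j$ add $U[j]$ to her bundle. She is demanding, so her utility now exceeds $\beta$, and her goods are worth at most $\beta$ to everyone. The new pool is contained in $U\setminus\{z\}$, and no agent has become eligible. The new allocation therefore satisfies the conditions of Lemma \ref{lem:chain}. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:dummy}, Corollary \ref{cor:normal}, and Lemmas \ref{lem:none}, \ref{lem:one}, and \ref{lem:many}, a complete $(1/\beta)$-$\efx$ allocation exists for every $\beta\in[\rho,\sqrt2]$. Taking $\beta=\rho$ proves the first statement.

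For the second, we may assume that $\varepsilon<1/20$ and $V\ge2$. Choose $\beta=s/r\in[\rho+\varepsilon/2,\ \rho+\varepsilon]$ with integers $r,s=O(1/\varepsilon)$. Then $1/\beta\ge\alpha-\varepsilon$. Since the values are integers, we can take $\delta=1/(2s)$ in Lemma \ref{lem:dummy}. All positive values then lie between $\delta$ and $V+\delta$.

The basic feasible allocation is found by a maximum-product matching. The discounted virtual values and the rankpaths are found by a shortest-path computation with multiplicative weights. Each $\vv_i(X)$ is a product of at most $2n$ factors, each of which is a positive value, the reciprocal of one, or $1/\lambda$. Hence these numbers have polynomial length, and $\log\phi(X)$ lies in an interval of length $O(n^2\log(V/\varepsilon))$. By Lemma \ref{lem:update}, each update multiplies $\phi$ by more than
\[
\frac{\beta^2}{\lambda}=\frac{\beta^3}{\beta+1}=1+\Omega(\varepsilon).
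\]
So there are $O(n^2\varepsilon^{-1}\log(V/\varepsilon))$ updates.

The final step needs one bipartite matching, at most $n$ rounds of the induction in Lemma \ref{lem:chain}, and polynomially many further comparisons. Each round constructs at most $n$ minimal $\beta$-envied sets. By monotonicity, each of these is found by trying to delete the goods one at a time. The total running time is therefore polynomial.
\end{proof}

\begin{thebibliography}{99}

\bibitem{multigraphs}
M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M. Shahrezaei.
\newblock EFX allocations exist on multi-graphs.
\newblock arXiv:2606.18665, 2026.

\bibitem{neednot}
H.~Akrami, S.~Mackenzie, A.~Mayorov, K.~Mehlhorn, S.~Srinivas, M.~Suzuki, and C.~Weidenbach.
\newblock EFX need not exist.
\newblock arXiv:2604.18216, 2026.

\bibitem{ef2x}
H.~Akrami, R.~Rezvan, and M.~Seddighin.
\newblock An EF2X allocation protocol for restricted additive valuations.
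\newblock arXiv:2202.13676, 2022.

\bibitem{frontier}
G.~Amanatidis, A.~Filos-Ratsikas, and A.~Sgouritsa.
\newblock Pushing the frontier on approximate EFX allocations.
\newblock arXiv:2406.12413, 2024.

\bibitem{penalized}
G.~Amanatidis, A.~Korfiati, S.~Matiatos, and A.~A. Voudouris.
\newblock The more you get, the less it counts: Improved EFkX with EF1 via penalized Nash welfare.
\newblock arXiv:2612.02868, 2026.

\bibitem{birds}
G.~Amanatidis, E.~Markakis, and A.~Ntokos.
\newblock Multiple birds with one stone: Beating 1/2 for EFX and GMMS via envy cycle elimination.
\newblock \emph{Theoretical Computer Science}, 841:94--109, 2020.

\bibitem{caragiannis}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang.
\newblock The unreasonable fairness of maximum Nash welfare.
\newblock \emph{ACM Transactions on Economics and Computation}, 7(3):1--32, 2019.

\bibitem{three}
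B.~R. Chaudhury, J.~Garg, and K.~Mehlhorn.
\newblock EFX exists for three agents.
\newblock In \emph{Proceedings of the 21st ACM Conference on Economics and Computation}, pages 1--19, 2020.

\bibitem{charity}
B.~R. Chaudhury, T.~Kavitha, K.~Mehlhorn, and A.~Sgouritsa.
\newblock A little charity guarantees almost envy-freeness.
\newblock \emph{SIAM Journal on Computing}, 50(4):1336--1358, 2021.

\bibitem{graphs}
G.~Christodoulou, A.~Fiat, E.~Koutsoupias, and A.~Sgouritsa.
\newblock Fair allocation in graphs.
\newblock In \emph{Proceedings of the 24th ACM Conference on Economics and Computation}, pages 473--488, 2023.

\bibitem{dbe}
N.~G. de~Bruijn and P.~Erd\H{o}s.
\newblock On a combinatorial problem.
\newblock \emph{Indagationes Mathematicae}, 10:421--423, 1948.

\bibitem{farhadi}
A.~Farhadi, M.~Hajiaghayi, M.~Latifian, M.~Seddighin, and H.~Yami.
\newblock Almost envy-freeness, envy-rank, and Nash social welfare matchings.
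\newblock In \emph{Proceedings of the AAAI Conference on Artificial Intelligence}, volume~35, pages 5355--5362, 2021.

\bibitem{gourves}
L.~Gourv\`es, J.~Monnot, and L.~Tlilane.
\newblock Near fairness in matroids.
\newblock In \emph{ECAI}, pages 393--398, 2014.

\bibitem{almost}
I.~Kakatelis, T.~Lianeas, A.~Sgouritsa, and M.~M. Sotiriou.
\newblock Almost EFX in hypergraphs.
\newblock arXiv:2606.26948, 2026.

\bibitem{tale}
A.~Kaviani, M.~Seddighin, and A.~Shahrezaei.
\newblock Almost envy-free allocation of indivisible goods: A tale of two valuations.
\newblock arXiv:2407.05139, 2024.

\bibitem{girth}
T.~Lianeas, A.~Sgouritsa, and M.~M. Sotiriou.
\newblock EFX allocation in (multi)hypergraphs.
\newblock arXiv:2608.03171, 2026.

\bibitem{plaut}
B.~Plaut and T.~Roughgarden.
\newblock Almost envy-freeness with general valuations.
\newblock In \emph{Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms}, pages 2584--2603, 2018.

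\bibitem{hv}
V.~Prakash HV.
\newblock $1/\sqrt2$-EFX allocations exist.
\newblock arXiv:2611.41829, 2026.

\end{thebibliography}
\end{document}
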